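\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper,margin=1.2in]{geometry}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharp Slicing Inequalities for Convex Bodies in John's Position and for Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $m\ge n\ge2$ we determine the largest volume of a hyperplane section of a centrally symmetric convex body in John's position in $\R^n$ whose decomposition of the identity has at most $m$ terms. It equals $(1+1/r)^{r/2}2^{n-1}$, where $r=\min\{m-n+1,n-1\}$. The case $m=n$ is Ball's cube slicing theorem. We also obtain the sharp bound in a range of higher codimensions. Finally, for a box with arbitrary side lengths we find the maximal volume of sections of dimension two and of codimension two.
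\end{abstract}
\maketitle

\section{Introduction}

Ball proved in \cite{B1} that hyperplane sections of the cube $B_\infty^n=[-1,1]^n$ have volume at most $\sqrt2\cdot2^{n-1}$. In \cite{B2} he showed that every $k$-dimensional subspace $H$ satisfies
\begin{equation}\label{eq:Ball}
\vol_k(B_\infty^n\cap H)\le\min\Big\{\Big(\frac nk\Big)^{\frac k2},\,2^{\frac{n-k}2}\Big\}\vol_k(B_\infty^k).
\end{equation}
The exact maximum was found by Ivanov and Tsiutsiurupa \cite{IT} for $k=2$, and recently by Vu \cite{V} for all $k$. The survey \cite{NT} describes the surrounding theory.

Alonso-Guti\'errez and Brazitikos \cite{AB} extended the first bound in \eqref{eq:Ball} to all centrally symmetric convex bodies in John's position. Alonso-Guti\'errez, Brazitikos and Chasapis \cite{ABC} showed that the second bound does not extend, and looked for a substitute that depends on John's decomposition $\mathrm{Id}_n=\sum_{j=1}^mc_jv_j\otimes v_j$. Their Fourier analytic method gives
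\begin{equation}\label{eq:main}
\vol_k(K\cap H)\le\Big(1+\frac{n-k}{m-k}\Big)^{\frac{m-k}2}\vol_k(B_\infty^k)
\end{equation}
for those subspaces which satisfy $c_j\|P_Hv_j\|_2^2\ge\frac12$ for all $j$. For the cube, Ball disposed of the remaining subspaces by deleting a coordinate. That step loses too much when the weights $c_j$ are unequal. Our first result settles the problem for hyperplanes.

\begin{theorem}\label{thm:hyperplane}
Let $m\ge n\ge2$ and $r=\min\{m-n+1,n-1\}$. Let $K\subseteq\R^n$ be a centrally symmetric convex body in John's position with a decomposition of the identity having at most $m$ terms. Then, for every $H\in G_{n,n-1}$,
\[
\vol_{n-1}(K\cap H)\le\Big(1+\frac1r\Big)^{\frac r2}\vol_{n-1}(B_\infty^{n-1}).
\]
The bound is attained for every $n$ and $m$.
\end{theorem}

Thus, as pairs of contact points are added one at a time, the optimal constant runs through $\sqrt2,\frac32,(\frac43)^{3/2},\dots$ towards $\sqrt e$. In higher codimension we prove the following.

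\begin{theorem}\label{thm:John}
Let $1\le k<n$ and $m-k\ge3(n-k)$. If $K$ is as in Theorem \ref{thm:hyperplane}, then \eqref{eq:main} holds for every $H\in G_{n,k}$. The bound is attained whenever, in addition, $m\le2k$.
\end{theorem}

As observed in \cite{ABC}, these are questions about sections of the box
\[
Q(w)=\prod_{j=1}^m[-\sqrt{w_j},\sqrt{w_j}],\qquad w\in(0,\infty)^m.
\]
Estimates of the type \eqref{eq:Ball} for boxes were proved by Livshyts, Paouris and Pivovarov \cite{LPP}, who used them to bound marginals of product measures. For a given box these estimates are usually not attained. The natural candidates for maximal sections are products of diagonals of disjoint groups of coordinates. The best of them has volume $2^k\Phi_k(w)^{1/2}$, where
\[
\Phi_k(w)=\max\Big\{\prod_{l=1}^k\sum_{j\in I_l}w_j:\ I_1,\dots,I_k\text{ is a partition of }\{1,\dots,m\}\Big\}.
\]

\begin{theorem}\label{thm:box}
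Let $1\le k\le m$, with $k\le2$ or $m-k\le2$. Then, for every $w\in(0,\infty)^m$,
\[
\max_{E\in G_{m,k}}\vol_k(Q(w)\cap E)=2^k\Phi_k(w)^{1/2}.
\]
\end{theorem}

The substantial cases are $k=2$ and $m-k=2$. The latter gives the largest possible density of a two-dimensional marginal of independent uniform variables with arbitrary ranges. For $k=2$ the extremal rectangle also maximises the perimeter and the Wills functional (Corollary \ref{cor:Wills}).

The proof of Theorem \ref{thm:John} combines two lower bounds for the deficit in the Brascamp--Lieb inequality. The first comes from applying \eqref{eq:Ball} to a random subfamily of the slabs, and is exact whenever the slabs coincide in pairs, whatever their weights. The second is Vu's estimate of the deficit by the angles between the slabs. A convex combination of the two reduces the problem to an inequality in two real variables.

We do not solve the problem in every codimension. We do not know whether \eqref{eq:main} holds for all subspaces when $n-k\ge2$ and $n<m<\min\{2k,\,k+3(n-k)\}$. Nor do we know whether Theorem \ref{thm:box} holds for all boxes when $3\le k\le m-3$.

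Section \ref{sec:prelim} states the known results that we use. Section \ref{sec:setting} fixes notation and proves the first deficit bound. Theorem \ref{thm:box} is proved in Section \ref{sec:boxes}, and Theorems \ref{thm:hyperplane} and \ref{thm:John} in Section \ref{sec:John}.

\section{Preliminaries}\label{sec:prelim}

\subsection{John's position}
By John's theorem and its converse \cite{B3}, a centrally symmetric convex body $K\supseteq B_2^n$ is in John's position exactly when there are $v_1,\dots,v_m\in\partial K\cap S^{n-1}$ and $c_j>0$ with $\mathrm{Id}_n=\sum_jc_jv_j\otimes v_j$. In that case $c_j\le1$, $\sum_jc_j=n$, and $|\langle x,v_j\rangle|\le1$ on $K$. Hence $x\mapsto(\sqrt{c_j}\langle x,v_j\rangle)_{j=1}^m$ is an isometry taking $K$ into $Q(c)$. If $E$ is the image of $H$, then
\begin{equation}\label{eq:embed}
\vol_k(K\cap H)\le\vol_k(Q(c)\cap E).
\end{equation}

\subsection{Sections of the cube}
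Besides \eqref{eq:Ball}, we use one case of \cite[Theorem 1.1]{V}: for every $E\in G_{2k+1,k}$,
\begin{equation}\label{eq:Vu}
\vol_k(B_\infty^{2k+1}\cap E)^2\le3\cdot2^{k-1}\cdot4^k.
\end{equation}
We also need the probabilistic form of \cite{B1}. If $U_1,U_2,\dots$ are independent and uniform on $[-1,1]$, then $\sum_j\xi_jU_j$ has a density bounded by $1/(\sqrt2\|\xi\|_2)$.

\subsection{The deficit in the Brascamp--Lieb inequality}

\begin{theorem}[{\cite[Theorem 3.2]{V}}]\label{thm:Vu}
Let $u_j\in S^{k-1}$ and $\tau_j>0$ satisfy $\sum_j\tau_ju_j\otimes u_j=\mathrm{Id}_k$. Let $h_j>0$, $C=\{x:|\langle x,u_j\rangle|\le h_j\ \forall j\}$ and $s_{ij}=\langle u_i,u_j\rangle^2$. Then
\[
\log\frac{\prod_j(2h_j)^{\tau_j}}{\vol_k(C)}\ge\sum_{i<j}\tau_i\tau_js_{ij}\,
\frac{\sqrt{3/5}\,(1-s_{ij})}{(16-s_{ij})\big(\frac29+\frac2{3e}(2-\tau_i-\tau_j)\big)}.
\]
\end{theorem}

\section{General setting}\label{sec:setting}

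We write $S(w,E)=4^{-k}\vol_k(Q(w)\cap E)^2$. Given vectors $a_1,\dots,a_m$ spanning $\R^k$, put
\[
C=\{x:|\langle x,a_j\rangle|\le1\ \forall j\},\qquad
F(y)=4^{-k}\vol_k(C)^2\det\Big(\sum_jy_ja_j\otimes a_j\Big).
\]
By the Cauchy--Binet formula, $F$ is a homogeneous polynomial of degree $k$ with nonnegative coefficients, and it is affine in each variable. It does not change when an invertible linear map is applied to all the $a_j$.

The map $x\mapsto(\sqrt{w_j}\langle x,a_j\rangle)_j$ takes $C$ onto a section $Q(w)\cap E$, and $F(w)=S(w,E)$. Conversely, every $E\in G_{m,k}$ arises in this way from $a_j=P_Ee_j/\sqrt{w_j}\in E$. For this choice $C=Q(w)\cap E$ and $\sum_jw_ja_j\otimes a_j=\mathrm{Id}_E$.

Let $\tau_j=\|P_Ee_j\|_2^2$, so that $\sum_j\tau_j=k$ and $\tau_j=w_j\partial_j\log F(w)$. With the convention $0\log0=0$, we define the deficit
\begin{equation}\label{eq:Delta}
\Delta=\sum_j\tau_j\log\frac{w_j}{\tau_j}-\log S(w,E).
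\end{equation}
For $\tau_j>0$, the $j$-th slab has unit normal $u_j=P_Ee_j/\sqrt{\tau_j}$ and half-width $h_j=\sqrt{w_j/\tau_j}$. Put $\omega_{ij}=\langle P_Ee_i,e_j\rangle^2=\tau_i\tau_js_{ij}$. Since $P_E$ and $\mathrm{Id}_m-P_E$ are orthogonal projections,
\begin{equation}\label{eq:omega}
\sum_{j\ne i}\omega_{ij}=\tau_i(1-\tau_i),\qquad \omega_{ij}\le(1-\tau_i)(1-\tau_j)\quad(i\ne j).
\end{equation}
As $\frac9{16}\sqrt{3/5}>0.4357$ and $3/e<1.104$, Theorem \ref{thm:Vu} gives
\begin{equation}\label{eq:angular}
\Delta\ge\sum_{i<j}\omega_{ij}(1-s_{ij})\Lambda(2-\tau_i-\tau_j),\qquad\Lambda(t)=\frac{0.4357}{1+1.104\,t}.
\end{equation}
The next lemma gives our other bound for $\Delta$.

\begin{lemma}\label{lem:thinning}
For every $y\in[0,1]^m$ we have $F(y)\le2^{-k}\prod_j(1+y_j)$. Consequently $\Delta\ge\sum_jg(\tau_j)$, where
\[
g(\tau)=-\tau\log\tau-(1-\tau)\log2\quad\text{on }[\tfrac12,1],\qquad g(\tau)=-g(1-\tau)\quad\text{on }[0,\tfrac12].
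\]
\end{lemma}

\begin{proof}
Both sides of the first inequality are affine in each $y_j$, so we may assume that $y$ is the indicator of a set $J$. If $(a_j)_{j\in J}$ does not span, then $F(y)=0$. Otherwise, discarding the slabs outside $J$ enlarges $C$, and \eqref{eq:Ball} gives $F(y)\le2^{|J|-k}$.

Since $F$ has nonnegative coefficients, the arithmetic--geometric mean inequality gives $F(y)\ge F(w)\prod_j(y_j/w_j)^{\tau_j}$. Hence
\[
\Delta\ge\sum_j\Big(\tau_j\log\frac{2y_j}{\tau_j}-\log(1+y_j)\Big).
\]
For $y_j=\min\{1,\tau_j/(1-\tau_j)\}$, the $j$-th summand equals $g(\tau_j)$.
\end{proof}

\section{Sections of boxes}\label{sec:boxes}

Given a partition $I_1,\dots,I_k$ into nonempty sets, the span $E$ of the vectors $\sum_{j\in I_l}\sqrt{w_j}e_j$ satisfies $S(w,E)=\prod_l\sum_{j\in I_l}w_j$. So Theorem \ref{thm:box} amounts to the inequality $S(w,E)\le\Phi_k(w)$. This is clear for $k=1$ and for $k=m$.

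\subsection{Planar sections}
We show that a maximal section with more than four edges could be improved by deleting a pair of edges. For the cube, the first-order conditions used below are due to Ivanov and Tsiutsiurupa \cite{IT}. Replacing one slab by a copy of another is also used in \cite{IT,V}. Here we must take into account the area gained in the replacement.

\begin{proof}[Proof of Theorem \ref{thm:box} for $k=2$]
We use induction on $m$. Let $m\ge3$, let $E$ maximise $S(w,\cdot)$ on $G_{m,2}$, and take $a_j=P_Ee_j/\sqrt{w_j}$. These vectors maximise $F(w)$ among all spanning families.

Suppose that some slab contains the intersection of the others, that is, $a_i\in\mathrm{conv}\{\pm a_j:j\ne i\}$. The determinant in $F$ is an even convex function of $a_i$. We can therefore replace $a_i$ by some $a_j$ without changing $C$ or decreasing $F(w)$. The new family corresponds to the $m-1$ weights $w'$ obtained by merging $w_i$ and $w_j$ into $w_i+w_j$. Thus $S(w,E)\le\Phi_2(w')\le\Phi_2(w)$.

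Otherwise $C$ has $2m$ edges, and we derive a contradiction. Let $\ell_i$ be the length and $z_i$ the midpoint of the edge on which $\langle x,a_i\rangle=1$. As a function of $a_i$, the area of $C$ has gradient $-2\ell_ih_iz_i$, and the logarithm of the determinant has gradient $2w_ia_i$. Hence
\[
w_ia_i=2\ell_ih_iz_i/\vol_2(C).
\]
It follows that $z_i=h_iu_i$, so all vertices of $C$ lie on a circle centred at the origin, say of radius $\varrho$. Let the $i$-th edge subtend the angle $2\phi_i$, and put $\Sigma=\sum_{i=1}^m\sin2\phi_i$. Then
\[
\sum_{i=1}^m\phi_i=\frac\pi2,\qquad h_i=\varrho\cos\phi_i,\qquad\vol_2(C)=\varrho^2\Sigma,\qquad\tau_i=\frac{2\sin2\phi_i}\Sigma.
\]

Choose $i$ with $\phi=\phi_i$ minimal. Let $j$ and $l$ index the two neighbouring edges, with $\phi_j\le\phi_l$. The exterior angles at the ends of the $i$-th edge are $\vartheta=\phi+\phi_j\le\pi/3$ and $\vartheta'=\phi+\phi_l\in[\vartheta,\pi/2)$.

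Replace $a_i$ by $a_j$. This adds to $C$ two triangles, each of area $2\varrho^2\sin^2\phi/(\cot\vartheta+\cot\vartheta')$. So the area is multiplied by at least $1+u$, where
\[
u=2\sin^2\phi\,\tan\vartheta/\Sigma.
\]
Since $w_i/h_j^2\ge w_i/h_i^2=\tau_i$, the new determinant is at least
\[
\det(\mathrm{Id}_E-\tau_iu_i\otimes u_i+\tau_iu_j\otimes u_j)=1-\tau_i^2\sin^2\vartheta
=1-2u\cos^2\phi\cdot\frac{2\sin2\vartheta}\Sigma.
\]
The sine is subadditive on $[0,\pi]$, so
\[
\Sigma\ge\sin2\phi+\sin2\phi_j+\sin(\pi-2\vartheta)=2\sin2\vartheta+4\sin\vartheta\sin\phi\sin\phi_j.
\]
Therefore $2\sin2\vartheta/\Sigma\le1-2u\cos\vartheta\le1-u$, and in particular $u<1$. Also
\[
\sin^2\phi=\frac{u\Sigma}{2\tan\vartheta}\ge2u\cos^2\vartheta\ge\frac u2.
\]
Altogether, $F(w)$ is multiplied by at least
\[
(1+u)^2\big(1-u(2-u)(1-u)\big)=1+3u^3+u^4-u^5>1,
\]
which contradicts maximality.
\end{proof}

The Wills functional of a planar convex body is $\mathcal W=1+V_1+V_2$, where $V_1$ is half the perimeter and $V_2$ is the area.

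\begin{corollary}\label{cor:Wills}
Among the central planar sections $C$ of $Q(w)$, the rectangle given by an optimal partition maximises the perimeter, and it maximises $\mathcal W(\lambda C)$ for every $\lambda>0$.
\end{corollary}

\begin{proof}
Write $C=\sum_l[-\zeta_l,\zeta_l]$. Since $h_j\ge\sum_l|\langle u_j,\zeta_l\rangle|$, we have
\[
\sum_jw_j\ge\sum_j\tau_jh_j^2\ge\sum_{l,l'}|\langle\zeta_l,\zeta_{l'}\rangle|.
\]
Using $\|\zeta\|_2\|\zeta'\|_2\le|\det(\zeta,\zeta')|+|\langle\zeta,\zeta'\rangle|$, we obtain
\[
V_1(C)^2=4\sum_{l,l'}\|\zeta_l\|_2\|\zeta_{l'}\|_2\le2V_2(C)+4\sum_jw_j.
\]
The rectangle gives equality here, and it maximises $V_2$.
\end{proof}

\subsection{Sections of codimension at most two}
We first prove a small refinement of Ball's slicing inequality.

\begin{lemma}\label{lem:uniform}
Let $b\ge0$ and $0<\gamma\le\frac12$. Let $U$ be uniform on $[-1,1]$, and let $T$ be independent of $U$, with a density bounded by $1/(2\gamma)$. If $\sqrt{15/16}\le\rho\le\mathbb P(|bU+T|\le1)$, then $\rho^2N\le3$, where
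\[
N=2+b^2+\tfrac52\gamma^2-\gamma^4.
\]
\end{lemma}

\begin{proof}
The function $t\mapsto\mathbb P(|bU+t|\le1)$ is even and nonincreasing in $|t|$. Hence $\rho\le\mathbb P(|bU+\gamma U'|\le1)$, where $U'$ is an independent copy of $U$. Also $b\le1/\rho\le1.04$. Put $\eta=b+\gamma-1$ and $D=2-\frac72\gamma+\gamma^3$. Then $D\ge\frac34(1-\gamma)$ for $\gamma\le\frac12$, and
\[
N=3+2(1-\gamma)\eta+\eta^2-\gamma D.
\]
If $\eta\le0$, then $b\le1-\gamma$ and $N\le3-\gamma D\le3$. If $\eta\ge2\gamma$, then $b\ge1+\gamma$ and
\[
\rho^2N\le N/b^2\le1+\frac{2+\frac52\gamma^2}{(1+\gamma)^2}\le3.
\]
Finally, let $0<\eta<2\gamma$. The event $|bU+\gamma U'|>1$ then consists of two corner triangles, so $\rho\le1-\eta^2/(4b\gamma)$. This gives $3\rho^{-2}\ge3+1.4\,\eta^2/\gamma$, and hence
\[
3\rho^{-2}-N\ge\frac{1.4-\gamma}\gamma\,\eta^2-2(1-\gamma)\eta+\gamma D.
\]
The right-hand side is nonnegative because $(1.4-\gamma)D\ge(1-\gamma)^2$.
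\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box} for $m-k\le2$]
The case $m=k+1$ follows from the case $m=k+2$ by adding a side and letting its length tend to zero. So let $m=k+2\ge4$ and $w_1\le\dots\le w_m$. We write
\[
F(w)=\sum_{i<j}p_{ij}\prod_{l\ne i,j}w_l,\qquad p_{ij}=p_{ji}=4^{-k}\vol_k(C)^2\det(a_l:l\ne i,j)^2.
\]
Lemma \ref{lem:thinning}, applied to indicator vectors, gives
\begin{equation}\label{eq:p}
p_{ij}\le1,\qquad\sum_{j\ne i}p_{ij}\le2,\qquad\sum_{i<j}p_{ij}\le4.
\end{equation}

\emph{Step 1: reduction to one parameter.}
We compare $F$ with two partitions. The only nontrivial block of the first is $\{1,2,3\}$, and those of the second are $\{1,4\}$ and $\{2,3\}$. After division by $\prod_lw_l$, their values do not depend on $w_5,\dots,w_m$, while $F$ becomes nonincreasing in each variable. By homogeneity we may therefore assume $w_4=\dots=w_m=1$. Regarding $F$ as a function of three variables, we must prove that
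\begin{equation}\label{eq:three}
F(w_1,w_2,w_3)\le w_2+w_3+w_1\max\{1,w_2+w_3\}\qquad(0\le w_1\le w_2\le w_3\le1).
\end{equation}
Listing each of $a_4,\dots,a_m$ twice and applying \eqref{eq:Vu}, we get $F(\frac12,\frac12,\frac12)\le\frac32$.

Both sides of \eqref{eq:three} are affine in $w_1$. For $w_1=0$ and $w_2>0$, \eqref{eq:p} gives $F=w_2w_3\sum_jp_{1j}/w_j\le w_2+w_3$. So it is enough to treat $w_1=w_2=t>0$. As $F$ is affine in $w_3$, three values of $w_3$ remain: $1$, $t$ and, if $t<\frac12$, $1-t$.

For $w_3=1$, Lemma \ref{lem:thinning} gives $F\le(1+t)^2$, as required. For $w_3=t$, the function $F(t,t,t)/t$ is convex and nondecreasing. It is at most $3$ at $t=\frac12$ and at most $4$ at $t=1$. Hence it is at most $\max\{3,2+2t\}$ on $(0,1]$, as required.

\emph{Step 2: $F(t,t,1-t)\le1+t$ for $0<t<\frac12$.}
Put
\[
X=p_{13}+p_{23},\quad Y=\sum_{j\ge4}(p_{1j}+p_{2j}),\quad Y'=\sum_{j\ge4}p_{3j},\quad Z=\sum_{4\le i<j}p_{ij}.
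\]
By \eqref{eq:p}, the numbers
\[
\varepsilon=1-p_{12},\qquad\sigma=4-2p_{12}-X-Y,\qquad\sigma'=2-X-Y'
\]
are nonnegative. Substitution gives
\[
F(t,t,1-t)-(1+t)=t^2(1-t)\big(Z-f(1/t)\big),\qquad f(u)=\varepsilon u(u-2)+\sigma u+\frac{\sigma'u}{u-1}.
\]
From the value $t=\frac12$ we know that $Z\le f(2)$.

Suppose that $Z>f(u)$ for some $u>2$. As $f$ is convex, $f'(2)<0$, that is, $\sigma'>2\varepsilon+\sigma$. Consequently
\begin{equation}\label{eq:Z}
Z>\sigma'+\varepsilon\Big(u(u-2)+\frac2{u-1}\Big)+\sigma\Big(u+\frac1{u-1}\Big)\ge\sigma'+2\varepsilon+3\sigma\ge4(\varepsilon+\sigma).
\end{equation}
The last inequality in \eqref{eq:p} reads $p_{12}+Y+Z\le2+\sigma'$. Together with \eqref{eq:Z}, it gives $Y<1-\varepsilon=p_{12}$.

In particular $p_{12}>0$, so we may take $a_3,\dots,a_m$ to be the standard basis of $\R^k=\R\times\R^{k-1}$. Write $a_1=(b',\xi')$, $a_2=(b,\xi)$ and $\rho=2^{-k}\vol_k(C)$. Then
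\[
p_{12}=\rho^2,\qquad Y=\rho^2(\|\xi\|_2^2+\|\xi'\|_2^2),\qquad 0<Z\le\rho^2\|\xi\|_2^2\|\xi'\|_2^2.
\]
Thus $\|\xi\|_2^2+\|\xi'\|_2^2<1$. Exchanging $a_1$ and $a_2$ and changing a sign if necessary, we may assume that $b\ge0$ and $\|\xi\|_2^2=2\gamma^2$ with $0<\gamma\le\frac12$. Then
\[
Z\le2\rho^2\gamma^2(1-2\gamma^2)\le\tfrac14,
\]
and \eqref{eq:Z} gives $\rho^2=1-\varepsilon\ge\frac{15}{16}$. Moreover, $\sigma\ge2-\sum_jp_{1j}=2-\rho^2(1+b^2+2\gamma^2)$. Inserting these bounds into $Z>4(\varepsilon+\sigma)$, we find
\[
\rho^2\big(2+b^2+\tfrac52\gamma^2-\gamma^4\big)>3.
\]
On the other hand, $C\subseteq\{x\in B_\infty^k:|\langle x,a_2\rangle|\le1\}$. So $\rho\le\mathbb P(|bU+T|\le1)$, where $T=\sum_j\xi_jU_j$ has a density bounded by $1/(2\gamma)$. This contradicts Lemma \ref{lem:uniform}.
\end{proof}

\section{Sections of convex bodies in John's position}\label{sec:John}

\subsection{An inequality in two variables}
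Fix $1<L\le\frac43$, and put $\beta=\log L-1+\frac1L$ and $\kappa=\beta+\frac1L$. Define
\[
G(\tau)=\begin{cases}\beta(2\tau-1)&\text{if }0\le\tau\le1/L,\\-\tau\log\tau-\kappa(1-\tau)&\text{if }1/L\le\tau\le1.\end{cases}
\]
This function is concave and of class $C^1$, so $G(\tau)\le\beta(2\tau-1)$ on $[0,1]$. The maximum of $\tau\log w-w/L$ over $w\le1$ is attained at $w=\min\{1,L\tau\}$, which gives
\begin{equation}\label{eq:dual}
\tau\log\frac w\tau\le\frac wL-\kappa\tau+\beta+G(\tau)\qquad(0<w\le1,\ 0\le\tau\le1).
\end{equation}
Our aim is to show that $\sum_jG(\tau_j)\le\Delta$.

Let $\theta=0$ if $L\le1.3$, and $\theta=\frac19$ otherwise. For $\tau\in(0,1)$ we use the variable $x=(1-\tau)/\tau$, and we set
\[
A(x)=\frac{G(\tau)}{\tau(1-\tau)},\qquad B(x)=\frac{g(\tau)}{\tau(1-\tau)},\qquad R=\frac{A-\theta B}{1-\theta}.
\]

\begin{lemma}\label{lem:pair}
If $x,x'$ correspond to $\tau,\tau'\in(0,1)$, then
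\[
R(x)+R(x')\le\max\{1-xx',0\}\,\Lambda(2-\tau-\tau').
\]
\end{lemma}

\begin{proof}
As functions of $L\in[1,\frac43]$, $\beta$ is convex and increasing and vanishes at $1$, $\kappa$ is decreasing, and $1-\kappa-\frac56\beta$ is increasing. Evaluating at $L=1.3$ and $L=\frac43$, we obtain
\begin{gather*}
\frac{\beta L}{L-1}\le0.151,\qquad\frac{\beta L^2}{L-1}\le0.201,\qquad2\beta\ge0.39\,\theta,\\
\kappa\ge0.787,\qquad\frac{\kappa-\theta\log2}{1-\theta}\ge0.799,\qquad1-\kappa-\tfrac56\beta\le0.181.
\end{gather*}
Let $\lambda(x)=(1+x)\log(1+x)/x$. Then $\lambda'(x)=\int_0^1\frac{v\,dv}{1+vx}$ lies in $[1-\log2,\frac12]$ for $x\le1$, and $\lambda(x)\le1+\frac x2$.

We have $B(1/x)=-B(x)$, and $B(x)=\lambda(x)-(1+x)\log2$ for $x\le1$. So $B$ is decreasing on $(0,\infty)$, with $-0.39\le B'\le-0.19$ on $(0,1)$. Next, $A(x)\le\beta(1/x-x)$, with equality for $x\ge L-1$. For $x\le L-1$ we have $A(x)=\lambda(x)-\kappa(1+x)$, and therefore
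\begin{equation}\label{eq:small}
A(x)-\tfrac56\beta\le0.181-0.287x,\qquad R(x)\le0.201-0.299x\qquad(x\le L-1).
\end{equation}
We may assume $x\le x'$.

\emph{Case 1: $xx'\ge1$.}
The function $\beta(1/x-x)-\theta B(x)$ dominates $(1-\theta)R(x)$ and changes sign under $x\mapsto1/x$. It is nonincreasing, because $2\beta\ge0.39\,\theta$. Hence $R(x)+R(x')\le0$. In particular, $R\le0$ on $[1,\infty)$.

In the remaining cases $xx'<1$, so $t=2-\tau-\tau'<1$.

\emph{Case 2: $x\le x'\le1$.}
We claim that on $(0,1]$
\[
R(x)\le0.216\,\frac{1-x}{1+x}=0.216\,(2\tau-1).
\]
For $x\le L-1$ this follows from \eqref{eq:small}, since $0.299x^2-0.118x+0.015$ has negative discriminant. For $L-1\le x\le1$ we have $A(x)\le0.151(1-x)\le B(x)$. Thus
\[
R(x)\le A(x)=\beta\,\frac{(1+x)^2}x\cdot\frac{1-x}{1+x}\le0.201\,\frac{1-x}{1+x},
\]
which proves the claim. It gives $R(x)+R(x')\le0.432(1-t)$. On the other hand,
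\[
\tau\tau'(1+1.104\,t)\le(1-\tfrac t2)^2(1+1.104\,t)\le1+0.104\,t-0.578\,t^2\le1.005.
\]
Hence $(1-xx')\Lambda(t)=(1-t)\Lambda(t)/(\tau\tau')\ge0.433(1-t)$.

\emph{Case 3: $x<1<x'<1/x$.}
Here $\Lambda(t)\ge0.207$. If $x\le L-1\le\frac13$ and $x'\le\frac32$, then
\[
R(x)+R(x')\le0.201-0.299x\le0.207(1-\tfrac32x)\le0.207(1-xx').
\]
For the other values we use $B(x)+B(x')\ge0$ and $1/(1-\theta)\le\frac98$. It is then enough to show that
\begin{equation}\label{eq:AA}
A(x)+A(x')\le0.184\,(1-xx').
\end{equation}
If $x\ge L-1$, the left-hand side equals $\beta(\frac1x+\frac1{x'})(1-xx')\le0.151(1-xx')$. If $x\le L-1$ and $\frac32\le x'\le\frac1x$, the left-hand side is convex in $x'$, so we only need to check the endpoints. At $x'=1/x$ it is nonpositive. At $x'=\frac32$ it equals $A(x)-\frac56\beta$, and \eqref{eq:AA} follows from \eqref{eq:small}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:hyperplane} and \ref{thm:John}}

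\begin{proposition}\label{prop:box}
Let $w\in(0,1]^m$ and $\sum_jw_j\le n$, where $k<n$ and $m-k\ge3(n-k)$. Then, for every $E\in G_{m,k}$,
\[
S(w,E)\le\Big(1+\frac{n-k}{m-k}\Big)^{m-k}.
\]
\end{proposition}

\begin{proof}
Take $L=1+\frac{n-k}{m-k}\le\frac43$. At $\tau=0$ and $\tau=1$ we have $G\le0=g$, and the corresponding $\omega_{ij}$, $i\ne j$, vanish. For the other indices put $x_j=(1-\tau_j)/\tau_j$. By \eqref{eq:omega}, $s_{ij}\le\min\{1,x_ix_j\}$. Using \eqref{eq:omega}, Lemma \ref{lem:pair} and \eqref{eq:angular} in turn, we get
\[
\sum_j\big(G(\tau_j)-\theta g(\tau_j)\big)\le(1-\theta)\sum_{i<j}\omega_{ij}\big(R(x_i)+R(x_j)\big)\le(1-\theta)\Delta.
\]
With Lemma \ref{lem:thinning}, this gives $\sum_jG(\tau_j)\le\Delta$. Now \eqref{eq:Delta} and \eqref{eq:dual} yield
\[
\log S(w,E)\le\frac nL-\kappa k+\beta m=\frac{n-k}L+\beta(m-k)=(m-k)\log L.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:example}
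If $k<n\le m\le2k$, then equality holds in \eqref{eq:main} for some $H\in G_{n,k}$ and some centrally symmetric $K\subseteq\R^n$ in John's position with a decomposition having $m$ terms.
\end{proposition}

\begin{proof}
Put $r=m-k$ and $L=1+\frac{n-k}r$, and write $\R^n=\R^k\oplus\R^{n-k}$. Since $r\ge n-k$, the Schur--Horn theorem provides unit vectors $y_1,\dots,y_r\in\R^{n-k}$ with $\sum_ly_l\otimes y_l=\frac r{n-k}\mathrm{Id}_{n-k}$. Give weight $L/2$ to each of the unit vectors
\[
\sqrt{1/L}\,e_l\pm\sqrt{1-1/L}\,y_l\qquad(1\le l\le r),
\]
and weight $1$ to $e_{r+1},\dots,e_k$. These $m$ vectors $v_j$ decompose the identity, so $K=\{x:|\langle x,v_j\rangle|\le1\ \forall j\}$ is in John's position. Its section by $\R^k$ is $[-\sqrt L,\sqrt L]^r\times[-1,1]^{k-r}$.
\end{proof}

In both proofs below we may assume that the decomposition has exactly $m$ terms, since a term can be split into two.

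\begin{proof}[Proof of Theorem \ref{thm:John}]
Combine \eqref{eq:embed} with Proposition \ref{prop:box} for $w=c$. The bound is attained by Proposition \ref{prop:example}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyperplane}]
Let $k=n-1$, and let $E$ be as in \eqref{eq:embed}. Since $\Delta\ge0$, concavity of the logarithm gives $S(c,E)\le(1+\frac1k)^k$, which is the bound of \cite{AB}. It remains to show that $S(c,E)\le(1+\frac1r)^r$ when $r=m-k<k$.

If $r=1$, then all $c_j$ equal $1$, and this is \eqref{eq:Ball}. If $r\ge3$, it is Proposition \ref{prop:box}. If $r=2$, Theorem \ref{thm:box} gives $S(c,E)\le\Phi_k(c)$. A partition of $k+2$ indices into $k$ nonempty blocks contains $k-2$ singletons. Their total weight is $k-2-\delta$ for some $\delta\ge0$, and the other two blocks have total weight $3+\delta$. Hence
\[
\Phi_k(c)\le e^{-\delta}\Big(\frac{3+\delta}2\Big)^2\le\frac94,
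\]
as required. Finally, Proposition \ref{prop:example}, applied with $k+r\le m$ terms, shows that the bound is attained.
\end{proof}

\begin{thebibliography}{ABC}

\bibitem[AB]{AB} D. Alonso-Guti\'errez and S. Brazitikos, \emph{Sections of convex bodies in John's and minimal surface area position}, Int. Math. Res. Not. IMRN (2023).

\bibitem[ABC]{ABC} D. Alonso-Guti\'errez, S. Brazitikos and G. Chasapis, \emph{On sections of convex bodies in John's position and of generalised $B_p^n$ balls}, arXiv preprint (2025).

\bibitem[B1]{B1} K. Ball, \emph{Cube slicing in $\R^n$}, Proc. Amer. Math. Soc. 97 (1986), 465--473.

\bibitem[B2]{B2} K. Ball, \emph{Volumes of sections of cubes and related problems}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1376, Springer, 1989, 251--260.

\bibitem[B3]{B3} K. Ball, \emph{Ellipsoids of maximal volume in convex bodies}, Geom. Dedicata 41 (1992), 241--250.

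\bibitem[IT]{IT} G. Ivanov and I. Tsiutsiurupa, \emph{On the volume of sections of the cube}, Anal. Geom. Metr. Spaces 9 (2021); arXiv:2004.02674.

\bibitem[LPP]{LPP} G. Livshyts, G. Paouris and P. Pivovarov, \emph{On sharp bounds for marginal densities of product measures}, Israel J. Math. 216 (2016); arXiv:1507.07949.

\bibitem[NT]{NT} P. Nayar and T. Tkocz, \emph{Extremal sections and projections of certain convex bodies: a survey}, Harmonic Analysis and Convexity, De Gruyter, 2023, 343--390.

\bibitem[V]{V} Vu Khac Ky, \emph{Maximal sections of the cube}, arXiv:2611.30144 (2026).

\end{thebibliography}

\end{document}
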